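# First Passage Under Restart: Dominance in Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharp restart minimizes the mean first passage time of any process. We determine how far this dominance extends beyond the mean. It remains exact for linear and exponential costs of time, and for no others. Moreover, protocols with independent, identically distributed restart times cannot guarantee any constant factor at all deadlines at once. A non-periodic deterministic schedule can. We give an explicit rule whose completion time is stochastically smaller than three times that of every other strategy. A variant loses no factor and is late by at most 17/6 restart periods. Both statements hold for any number of searchers, even against coordinated teams. In that form both constants are best possible, and we find the entire trade-off between them. For a lone searcher, the best factor lies between $1+2/\sqrt3$ and $1+\sqrt3$.

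---

Stopping a random process and starting it afresh can shorten its first passage time (FPT). This is familiar from diffusive search [1] and from randomized algorithms [2]. Pal and Reuveni [3] showed that, for any process, restart at a suitable fixed period gives a mean FPT that no random restart time can improve. This *sharp* restart also beats non-periodic schedules [2,4,5], and an analogous theorem was recently proved for quantum steady states [6].

Less is known about the rest of the FPT distribution. Restart has been tuned for a given moment or deadline [7], for the median [8], and for the tail [9], one objective at a time. The general result closest to ours is due to Starkov and Belan [5]. Extending the fluctuation inequality of [3], they proved $\langle T_{t^*}^k\rangle\le k!\,\langle T_{t^*}\rangle^k$ at the mean-optimal period $t^*$. By Jensen's inequality, $t^*$ is therefore optimal for $\langle T^k\rangle^{1/k}$ up to a factor $(k!)^{1/k}$. This factor grows without bound, and it is really incurred. If $T=\delta$ with probability $\delta$ and $T=1+2\delta$ otherwise, then $t^*=\delta$ for small $\delta$. As $\delta\to0$, the $k$th moment tends to $k!$ with this restart and to $1$ without it.

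Here we ask whether one strategy can be nearly best for all deadlines, quantiles and moments together. Similar questions have been studied for contract algorithms [10] and incremental knapsacks [11], but we know of no earlier answer for restart. We write $X\preceq Y$ when $\Pr(X>u)\le\Pr(Y>u)$ for all $u$. This implies $\langle c(X)\rangle\le\langle c(Y)\rangle$ for every increasing cost $c$.

**Survival under restart.** Let $T\in(0,\infty]$ be the FPT without restart, and let $H(t)=-\ln\Pr(T>t)$ be its cumulative hazard. Attempts are independent, and an attempt stopped at age $t$ succeeds if $T\le t$. A *schedule* $\sigma$ is a deterministic sequence of attempt lengths, with finitely many restarts in any finite time. A *strategy* is a possibly random schedule. As in [3], it does not observe the internal state of an attempt. Independence gives

$$\Pr(T_\sigma>y)=e^{-H_\sigma(y)},\tag{1}$$

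where $H_\sigma(y)$ is the sum of $H$ over the ages that the attempts have reached by time $y$. We say that $\sigma$ has *collected* this hazard.

We assume that $H(t)/t$ is nondecreasing on some interval $(0,t_0]$. This holds for discrete-time processes, and whenever the FPT density is nondecreasing near zero, as for diffusion to a distant target. The SI removes the assumption from the factor-3 result at an arbitrarily small loss. The best mean hazard available before a deadline $u$ is

$$g(u)=\max_{0<t\le u}\frac{H(t)}{t}.\tag{2}$$

The maximum exists because $H$ is nondecreasing and right-continuous. Let $\tau(u)$ be the smallest maximizer in $[\min(u,t_0),u]$. It is nondecreasing in $u$, and $\tau(u)\le u$. We call it the best period for the deadline $u$.

We also allow parallel search [12]. An *$N$-team* $\pi$ runs at most $N$ attempts at a time, and may pause them, resume them and randomize. Every strategy is a 1-team. At time $u$ the ages of the attempts are at most $u$ and add up to at most $Nu$. Hence

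$$\Pr(T_\pi>u)\ge e^{-Nu\,g(u)}.\tag{3}$$

For each $u$, the exponent per searcher is attained as $N\to\infty$ (SI).

**Sharp restart is dominant only for linear and exponential costs.** Let $c$ be continuous on $[0,\infty)$, twice continuously differentiable with $c'>0$ on $(0,\infty)$, and of at most exponential growth. *The infimum of the expected cost over sharp periods in $(0,\infty]$ equals its infimum over all strategies, for every $T$, if and only if*

$$c'(t)=Ae^{\theta t}\quad\text{for some }A>0,\ \theta\in\mathbb R\tag{4}$$

(SI). The case $\theta=0$ is the dominance theorem of [2–5]. Sufficiency for other $\theta$ reflects the well-known stationarity of exponential utility [13]. Necessity shows that the theorem extends no further. Even within the class of independent, identically distributed (i.i.d.) restart times used in [3], a random choice between two periods can give a smaller second moment than every sharp restart (SI).

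Allowing a constant loss does not rescue this class. For every $C$ there is a process for which no i.i.d. protocol $R$, sharp or otherwise, satisfies $T_R\preceq C\,T_\pi$ for all strategies $\pi$ (SI). Early deadlines may call for short attempts and late deadlines for long ones, so the period must be allowed to change.

**One deterministic schedule is dominant in distribution.** Fix $x>0$ and define the schedule $\sigma_x$ as follows. An attempt launched at time $s$ is abandoned at the first age $a\ge t_0$ for which

$$\frac{H(a)}{a}\ \ge\ g\!\left(\frac{s+a}{x}\right),\tag{5}$$

and is never abandoned if there is no such age. Right-continuity ensures that a first such age exists whenever any does.

For $x=1$, the rule restarts as soon as the current attempt has done as well, per unit time, as any attempt that could have fitted into the time elapsed so far. If $H(t)/t$ rises monotonically to its global maximum, we may place $t_0$ at that maximum, and the rule becomes ordinary sharp restart.

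We seek constants $C\ge1$ and $B\ge0$ such that, for every process,

$$\Pr\big(T_\sigma>Cu+B\tau(u)\big)\le e^{-u\,g(u)}\qquad\text{for all }u>0.\tag{6}$$

Our main result identifies all such pairs. *Equation (6) can be achieved for every process if and only if some $x>0$ satisfies*

$$
\begin{aligned}
C+B&\ge x+2,\\
Cn+B&\ge x+n+\frac nx\quad\text{for all integers }n\ge1\text{ with }n<1+\frac nx .
\end{aligned}\tag{7}
$$

*In that case $\sigma_x$ achieves it. Otherwise there is a process for which no strategy does, deterministic or random.*

Equation (7) holds for $(x,C,B)=(1,2,1)$. It also holds for $(3/2,\,1,\,17/6)$, where only $n=1,2$ occur. Let $T^{(N)}_\sigma$ be the first completion among $N$ independent searchers who all follow $\sigma$. Raising Eq. (6) to the power $N$ and using Eq. (3) gives, for every $N$ and every $N$-team $\pi$,

$$T^{(N)}_{\sigma_1}\preceq 2T_\pi+\tau(T_\pi)\le 3T_\pi,\qquad T^{(N)}_{\sigma_{3/2}}\preceq T_\pi+\tfrac{17}{6}\,\tau(T_\pi).\tag{8}$$

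The schedules depend on neither $N$, nor the rival, nor the objective.

To prove sufficiency, we show that $\sigma_x$ collects hazard $ug(u)$ by time $Cu+B\tau(u)$. If $u<t_0$, the first attempt collects $H(u)=ug(u)$ by time $u$. So let $u\ge t_0$, and write $t=\tau(u)$ and $d=g(u)=g(t)$. Let $s_0$ be the last launch time strictly before $xt$, counting time zero as a launch.

An attempt launched at $s\ge s_0$ can be abandoned only at a time of at least $xt$. By Eq. (5), its mean hazard is then at least $d$. Its age is therefore at least $t$, because $t$ is the smallest maximizer. It is abandoned exactly at age $t$ if and only if $g((s+t)/x)\le d$.

Thus, from $s_0$ on, attempts of length $t$ follow one another until we meet the first one, say the $n$th, for which $g((s_0+nt)/x)>d$. We put $n=\infty$ if there is none. Each of these $n$ attempts collects $td$ on reaching age $t$. There are two cases.

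*Case 1: $u\le nt$.* Hazard $ud$ has been collected by time

$$s_0+\lceil u/t\rceil t\ \le\ u+(x+1)t.\tag{9}$$

Since $t\le u$ and $C\ge1$, the first line of Eq. (7) bounds this by $Cu+Bt$.

*Case 2: $u>nt$.* Some age $L\le(s_0+nt)/x$ has $H(L)/L>d$, and $L>u$ because $g(u)=d$. By Eq. (5), the $n$th attempt can be abandoned only at an age whose mean hazard exceeds $d$. Such an age also exceeds $u$. So whether this attempt reaches age $L$ or is abandoned earlier, it collects more than $ud$ on its own. It does so by time

$$s_0+(n-1)t+\frac{s_0+nt}{x}\ <\ \Big(x+n+\frac nx\Big)t.\tag{10}$$

Also $nt<u<L<t+nt/x$, so $n<1+n/x$. The second line of Eq. (7) therefore bounds Eq. (10) by $(Cn+B)t\le Cu+Bt$. This proves sufficiency.

**The constants 3 and 17/6 cannot be lowered.** The necessity of Eq. (7) is proved in the SI, using hazards that jump steeply at a series of ages. Time spent meeting deadlines on one scale delays the first attempt that reaches the next scale. The ages can be chosen so that these delays compound, and $x$ emerges as the largest relative delay that can be forced.

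For $B=0$, the condition with $n=1$ gives $C\ge x+1+1/x\ge3$. For $C=1$ there are three ranges of $x$:

- If $x<3/2$, the condition with $n=3$ gives $B\ge x+3/x\ge2\sqrt3$.
- If $3/2\le x<2$, the condition with $n=2$ gives $B\ge x+2/x\ge17/6$.
- If $x\ge2$, the first line gives $B\ge3$.

Since large teams attain the exponent in Eq. (3), Eq. (6) is equivalent to matching every $N$-team for every $N$. Hence, whatever common strategy the independent searchers follow, neither 3 nor 17/6 in Eq. (8) can be replaced by a smaller number.

**A lone searcher loses a factor of at most $1+\sqrt3$.** A single rival cannot always attain Eq. (3), because only one of its attempts can take more than half the available time. Using this, we show in the SI that for $x=\sqrt3-1$,

$$T_{\sigma_x}\preceq(1+\sqrt3)\,T_\pi\qquad\text{for every 1-team }\pi.\tag{11}$$

Every quantile of $T_{\sigma_x}$ is thus within a factor $1+\sqrt3\approx2.73$ of the best possible. Likewise, for all $k>0$ at once,

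$$\langle T_{\sigma_x}^k\rangle^{1/k}\le(1+\sqrt3)\,\inf_\pi\,\langle T_\pi^k\rangle^{1/k}.\tag{12}$$

A universal constant thus replaces the growing factor $(k!)^{1/k}$. We also show that no deterministic schedule can guarantee a factor below $1+2/\sqrt3\approx2.15$ in Eq. (11).

**Conclusions and outlook.** Periodic restart is exactly dominant for one family of costs only. Deterministic restart is dominant for all increasing costs simultaneously, up to the losses given by Eq. (7). Like optimal sharp restart, the rule in Eq. (5) uses the law of $T$. For $x\ge1$, however, it needs that law only up to the elapsed time.

Our constants are exact when the comparison covers all team sizes. We have not determined the exact factor for a lone searcher, which lies between $1+2/\sqrt3$ and $1+\sqrt3$. It also remains open how much would be gained by letting the schedule itself pause and resume attempts.

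---

# Supplementary Information

## I. Large teams attain Eq. (3)

We use McNaughton's wrap-around rule [14]. Lay $\lfloor Nu/\tau\rfloor$ attempts of length $\tau=\tau(u)$ end to end along $[0,Nu]$, and give each searcher one consecutive stretch of length $u$.

An attempt that straddles two stretches is begun by the second searcher at time zero, paused, and finished by the first searcher at time $u$. Its two parts do not overlap in time, since $\tau\le u$. The team collects $\lfloor Nu/\tau\rfloor H(\tau)$, and this divided by $N$ tends to $ug(u)$.

## II. Derivation of Eq. (4)

**Sufficiency.** Up to constants, the expected cost is $\int_0^\infty e^{\theta y}\Pr(T_\sigma>y)\,dy$. Define

$$I(\tau)=\int_0^\tau e^{\theta a-H(a)}\,da,\qquad \beta(\tau)=e^{\theta\tau-H(\tau)},\qquad\beta(\infty)=0.$$

The period $\tau$ costs $I/(1-\beta)$ if $\beta<1$, and has infinite cost otherwise. Let $\Phi$ be the infimum over periods.

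A schedule $(\tau_1,\tau_2,\dots)$ costs $\sum_kP_{k-1}I(\tau_k)$, where $P_k=\prod_{i\le k}\beta(\tau_i)$. Suppose this cost is finite. Either the schedule ends with an infinite attempt, so that $P_k$ eventually vanishes, or $P_k$ is the integrand at the $k$th restart. In the latter case $P_k\to0$ because the survival function is monotone.

It follows that $\Phi<\infty$. The inequality $I(\tau)\ge\Phi[1-\beta(\tau)]$ holds for every $\tau$, and it makes the sum telescope to at least $\Phi$. Random strategies are mixtures of schedules, so they obey the same bound.

**Necessity.** Fix $h>0$. Let $T$ equal $2h$, $3h$ and $\infty$ with probabilities $1-q$, $qr$ and $q(1-r)$. Take $q$ small enough for the cost series to converge uniformly in $r$.

Every sharp period is at least as costly as $2h$ or $3h$. The period $2h$ is strictly better at $r=0$, and $3h$ is strictly better at $r=1$. The two therefore tie at some $r=r_q\in(0,1)$. If sharp restart is dominant, both are then optimal among all strategies.

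Let $y$ be a multiple of $6h$, so that both periodic schedules launch an attempt at time $y$. Changing that one attempt matters only if it survives to age $2h$. Conditioned on this event, lengthening it in the first schedule changes the cost by $\Delta(y)+O(q)$, where

$$\Delta(y)=r\,c(y+3h)+(1-r)\,c(y+5h)-c(y+4h).$$

Shortening it in the second schedule changes the cost by $-\Delta(y)+O(q)$. Neither change can be negative.

Let $q\to0$ along a sequence on which $r_q$ converges. For the limiting $r$, we get $\Delta(y)=0$ at every multiple $y$ of $6h$. Hence

$$\frac{c(y+5h)-c(y+4h)}{c(y+4h)-c(y+3h)}$$

is the same at all these points. Its logarithm is $h\,c''(y)/c'(y)+o(h)$, uniformly on compact subsets of $(0,\infty)$. Letting $h\to0$ shows that $c''/c'$ is constant, which is Eq. (4).

**Random restart can lower the second moment.** Let $T$ equal $1$, $3/2$ and $\infty$ with probabilities $1/2$, $P-1/2$ and $1-P$. Here $P$ is the root of $48P^2+17P-30=0$ in $(5/8,1)$.

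For i.i.d. restart times $R$, put $p=\Pr(T\le R)$. The second-moment formula of [3] reads $\langle T_R^2\rangle=\alpha+2\gamma\mu$, with

$$\alpha=\frac{\langle\min(T,R)^2\rangle}{p},\qquad \gamma=\frac{\langle R\,I\{R<T\}\rangle}{p},\qquad \mu=\frac{\langle\min(T,R)\rangle}{p}.$$

The period $1$ has $(\alpha,\gamma,\mu)=(2,1,2)$. The period $3/2$ has

$$\alpha_1=\frac{13}{8P},\qquad\gamma_1=\frac{3(1-P)}{2P}<1,\qquad\mu_1=\frac5{4P}<2.$$

Both give $\langle T_R^2\rangle=6$, and no other period does better. If $R$ takes both values with positive probability, then $\alpha$, $\gamma$ and $\mu$ are each averaged with a common weight $w\in(0,1)$. Therefore

$$\langle T_R^2\rangle=6-2w(1-w)(1-\gamma_1)(2-\mu_1)<6.$$

## III. I.i.d. restart guarantees no constant factor

Fix $C\ge1$ and $\ell>2C$. Let $H=0$ on $[0,1)$, $H=M$ on $[1,\ell)$, and $H=M^2$ from $\ell$ on. Suppose that $T_R\preceq CT_\pi$ for all strategies $\pi$. Then $\Pr(R\ge1)>0$, and we set $q=\Pr(R\ge\ell\mid R\ge1)$.

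With probability $q$, the first attempt planned to reach age 1 is planned to reach age $\ell$. In that case at most $M$ is collected by time $2C$. The period 1 collects $2M$ by time 2. So $qe^{-M}\le e^{-2M}$, that is, $q\le e^{-M}$.

At most $C\ell$ attempts reach age 1 by time $C\ell$. With probability at least $1-C\ell e^{-M}$, none of them is planned to reach age $\ell$. For large $M$ this gives

$$\Pr(T_R>C\ell)\ge\tfrac12e^{-C\ell M}>e^{-M^2}=\Pr(T>\ell).$$

This contradicts the comparison with no restart.

## IV. Necessity of Eq. (7)

Suppose that for every process some strategy satisfies Eq. (6).

**Reduction to finitely many tests.** Take a list $0<L_1<\dots<L_k$ and put $L_{k+1}=\infty$. Let $H=0$ below $L_1$ and $H=M^i$ on $[L_i,L_{i+1})$. For large $M$, on this interval we have $\tau(u)=L_i$ and $ug(u)=M^iu/L_i$.

A *test* is a pair of positive integers $(i,n)$ with $i\le k$ and $nL_i<L_{i+1}$. For $i=k$ we keep only $n=1$. Take $\epsilon>0$ so small that $(n+\epsilon)L_i<L_{i+1}$ for all tests. A schedule *passes* $(i,n)$ if, by time

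$$y_{i,n}=[C(n+\epsilon)+B]\,L_i,$$

either $n+1$ attempts have reached age $L_i$ or one attempt has reached age $L_{i+1}$.

A schedule that fails has collected at most $nM^i+(y_{i,n}/L_1)M^{i-1}$ by then. This is at most $(n+\epsilon/2)M^i$ for large $M$. Equation (6) at $u=(n+\epsilon)L_i$ bounds the survival probability by $e^{-(n+\epsilon)M^i}$. The random schedule therefore fails the test with probability at most $e^{-\epsilon M^i/2}$.

There are finitely many tests, and $M$ is arbitrary. Hence, *for every list and every sufficiently small $\epsilon$, some schedule passes all tests.*

**Forced delays.** Let $z_i$ be the launch time of the first attempt that reaches age $L_i$. It is finite by the test $(i,1)$.

Call $\xi\ge0$ *forced* if there is a list $L_1,\dots,L_k$ with the following property. For this list and for each extension of it, and for all sufficiently small $\epsilon$, every schedule that passes all tests has $z_k\ge\xi L_k$. Clearly $0$ is forced.

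For the unextended list, the test $(k,1)$ requires two attempts of length $L_k$. So $z_k+2L_k\le y_{k,1}$, and letting $\epsilon\to0$ shows that every forced value obeys

$$\xi\le C+B-2.\tag{S1}$$

Now let $\xi$ be forced, choose units with $L_k=1$, and fix an integer $n\ge1$. Append to the list

$$L_{k+1}=\ell>\max\{\,n,\ (C-1)n+B+1-\xi\,\}.\tag{S2}$$

Let $m$ count the attempts launched before $z_{k+1}$ that reach age 1. Then $z_{k+1}\ge\xi+m$.

Suppose $m<n$. Before time $z_{k+1}+\ell$, at most $m+1$ attempts have reached age 1 and none has reached age $\ell$. The test $(k,m+1)$ then requires

$$\xi+m+\ell\le C(m+1+\epsilon)+B.$$

Since $C\ge1$ and $m+1\le n$, this contradicts Eq. (S2) for small $\epsilon$. Thus $m\ge n$, and $(\xi+n)/\ell$ is forced.

**The largest delay.** Let $x$ be the supremum of the forced values. The step just proved gives $x>0$, and Eq. (S1) gives the first line of Eq. (7). Letting $\ell$ decrease to its bound and then $\xi\to x$, we obtain

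$$x+n\le x\max\{\,n,\ (C-1)n+B+1-x\,\}\qquad\text{for all }n\ge1.$$

If $n<1+n/x$, then $x+n>xn$, so the inequality must hold with the second entry of the maximum. Dividing by $x$ gives $Cn+B\ge x+n+n/x$. This is the second line of Eq. (7).

## V. Derivation of Eq. (11)

Take $x=\sqrt3-1$ and $C=1+\sqrt3$. Then

$$C=x+2=\frac2x=\frac x2+1+\frac1x .$$

We show that by time $Cu$, the schedule $\sigma_x$ collects at least as much hazard as any 1-team can collect by time $u$. We keep the notation of the main text. The range $u<t_0$ is handled as before.

In Case 1, Eq. (9) is at most $(x+2)u=Cu$. In Case 2 with $t\le u/2$, Eq. (10) is at most $(x/2+1+1/x)u=Cu$, because $nt<u$. In both situations the full amount $ug(u)$ is collected.

There remains Case 2 with $t>u/2$, which forces $n=1$. If the left side of Eq. (10) is at most $Cu$, we are done. Otherwise $s_0+(s_0+t)/x>2u/x$, that is, $s_0>(2u-t)/\sqrt3$. It follows that

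$$s_0-\frac{xu}{2}-(u-t)>\Big(1-\frac1{\sqrt3}\Big)\Big(t-\frac u2\Big)>0.$$

Put $d'=g(u/2)\le d$. By Eq. (5), every attempt abandoned after time $xu/2$ has mean hazard at least $d'$. Hence

$$H_{\sigma_x}(s_0)\ge d'\,(s_0-xu/2)\ge d'\,(u-t).$$

The attempt launched at $s_0$ is not abandoned before age $u$, and $s_0+u<Cu$. So

$$H_{\sigma_x}(Cu)\ge H(u)+d'\,(u-t).\tag{S3}$$

Now consider any realization of a 1-team, and let $a$ be the largest age among its attempts at time $u$. All other ages are at most $u/2$, so it has collected at most $H(a)+d'(u-a)$.

If $a\ge t$, this is at most the right side of Eq. (S3). If $a<t$, it is at most

$$da+d'(u-a)\le dt+d'(u-t),$$

and $dt=H(t)\le H(u)$. Averaging over the rival's random choices proves Eq. (11).

## VI. Lower bound for a lone searcher

Suppose that every process admits a schedule with $T_\sigma\preceq CT_\pi$ for all strategies $\pi$. We may assume $C\ge2$, since increasing $C$ preserves this property.

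For a list as in Sec. IV, let $H=0$ below $L_1$ and

$$H(t)=M^{2i}+M^{2i-1}\,t/L_i\qquad\text{on }[L_i,L_{i+1}).$$

Now call $\xi$ forced if, for some list and each of its extensions, every such schedule has $z_k\ge\xi L_k$ once $M$ is large. Again $0$ is forced.

Choose units with $L_k=1$. Over a bounded time, attempts shorter than 1 collect only $O(M^{2k-2})$ in total. Comparison with no restart at deadline 1 therefore gives $z_k+1\le C$, and so $\xi\le C-1$.

Given a forced $\xi$, put $w=C(\xi+1)/(C-1)$ and append

$$L_{k+1}=\ell>3C+1-w.$$

The bounds $C\ge2$ and $\xi\le C-1$ imply $3C+1-w\ge2C-\xi>1$. Define $m$ as in Sec. IV.

Before time $z_{k+1}+\ell$, the schedule has at most $m+1$ attempts that reach age 1, and none that reaches age $\ell$. Sharp restart with period 1 has $m+2$ such attempts by time $m+2$. For large $M$ this gives

$$z_{k+1}+\ell\le C(m+2)\qquad\text{if }m\in\{0,1\}.\tag{S4}$$

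As $\ell>2C-\xi$, the value $m=0$ is excluded.

Let $a\in[1,\ell)$ be the length of the attempt launched at $z_k$, and fix a small $\epsilon>0$. No later attempt reaches age 1 before time $z_k+a+1$. Suppose this time exceeds $C(a+\epsilon)$. Then the hazard collected by time $C(a+\epsilon)$ is at most $H(a)+O(M^{2k-2})$. For large $M$ this is less than $H(a+\epsilon)$, which contradicts the comparison with no restart.

Hence $z_k+a+1\le C(a+\epsilon)$, and so $a\ge(\xi+1)/(C-1)-2\epsilon$. Consequently

$$z_{k+1}\ge\xi+a+m-1\ge w+m-2-2\epsilon.$$

For small $\epsilon$, the value $m=1$ now contradicts Eq. (S4). So $m\ge2$ and $z_{k+1}\ge w-2\epsilon$. Every nonnegative number below $w/(3C+1-w)$ is therefore forced.

Let $x$ be the supremum of the forced values, and set $w=C(x+1)/(C-1)$. Then $x\ge w/(3C+1-w)$, which rearranges to

$$\frac{C(3C+1)}{C-1}\le w\,(3C+1-w)\le\frac{(3C+1)^2}{4}.$$

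Thus $3C^2-6C-1\ge0$, and $C\ge1+2/\sqrt3$.

## VII. Removing the short-time assumption

If $H(t)/t$ is unbounded near zero, rapid restart makes the FPT arbitrarily short. Otherwise, define $g$ by a supremum, so that Eq. (3) still holds. Take a small $\epsilon>0$, and choose $\delta\le\epsilon$ with $H(\delta)/\delta\ge g(\epsilon)/(1+\epsilon)$.

The truncated hazard $H(t)\,I\{t\ge\delta\}$ satisfies the assumption with $t_0=\delta$. Its best mean hazard $g_\delta$ obeys $g_\delta(v)\ge g(v)/(1+\epsilon)$ for $v\ge\epsilon$.

Build $\sigma_1$ from the truncated hazard and run it on the true process. With $v=(1+\epsilon)u+\epsilon$, it collects at least $v\,g_\delta(v)\ge ug(u)$ by time $3v$. Therefore

$$T^{(N)}_{\sigma_1}\preceq3(1+\epsilon)\,T_\pi+3\epsilon$$

for every $N$ and every $N$-team $\pi$.
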